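\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\cov}{\operatorname{cov}}

\begin{document}

\title{Weak Convergence of Random Block Hankel Determinants: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tomecki and Dette proved a two-parameter functional central limit theorem for the log-determinants of the block Hankel matrices formed from uniformly distributed moments of $p_n\times p_n$ matrix measures on $[0,1]$. We give a short proof of this theorem on the whole unit square and for every sequence $p_n\to\infty$. The process is written as a double partial sum which is a martingale in the size of the blocks. A single fourth moment bound, obtained from the inequalities of Doob and Minkowski, then yields both tightness and Lyapunov's condition. The required decomposition of the Jacobi-beta-ensemble is derived along the way.
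\end{abstract}

\section{Introduction}

Let $\mathcal P_p$ be the class of all measures $\mu$ on $[0,1]$ whose values are real symmetric nonnegative definite $p\times p$ matrices and whose total mass is the identity matrix $I_p$. The moments $M_k=\int_0^1x^k\,d\mu(x)$ of these measures generate the moment space
\[
\mathcal M_n^p=\{(M_1,\dots,M_n)\mid \mu\in\mathcal P_p\}.
\]
This set is compact and has interior points [see \citet{DS02}], so it carries a uniform distribution. For $p=1$, \citet{CKS} found that the first coordinates of a uniformly distributed point are asymptotically normal, and \citet{GL} determined their large deviations. The normal limit was extended to every fixed $p$ by \citet{DN}. Hankel determinants of random moments were investigated by \citet{DT16} in the scalar case [see also \citet{Rou} for determinant processes in the classical matrix ensembles].

\citet{TD} let the size of the matrices grow. For a uniformly distributed vector $(M_1,\dots,M_{2n+1})$ on $\mathcal M_{2n+1}^{p_n}$, where $p_n\to\infty$, they considered
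\begin{equation}\label{Hn}
H_n(t)=\log\det(M_{i+j})_{i,j=0,\dots,\lfloor nt\rfloor},\qquad t\in[0,1],
\end{equation}
together with a two-parameter extension $H_n(s,t)$. Their main result (Theorem 4.2 of that paper) is the weak convergence of this extension, after centering and scaling, to a Gaussian process. Their proof, the only one known to us, splits the process into five parts and applies to each part a general limit theorem with eight conditions. That theorem rests on a multiparameter chaining argument and Rosenthal's inequality. Its application requires a uniform comparison of the sixth central moments of logarithms of beta variables with the cubes of their variances.

The purpose of this note is to prove the same result without these tools. For fixed $t$ the centered process is a martingale in $s$, so Doob's inequality controls the supremum over $s$. In the variable $t$ the triangle inequality is already sufficient, because the increments have standard deviations with the integrable profile $(1-t)^{-1/2}$. The outcome is one inequality (Theorem \ref{max} below), which we apply to strips to obtain tightness and to single columns to obtain asymptotic normality. The deviation principles, mod-Gaussian convergence and almost sure statements of \citet{TD} are separate results and are not discussed here.

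Section \ref{s2} recalls the two facts about canonical moments on which the definition of $H_n(s,t)$ is based. In Section \ref{s3} we determine the law of the principal minors in the Jacobi-beta-ensemble, and Section \ref{s4} contains the maximal inequality and the limit theorem. A short calculation of cumulants is given in the Appendix. No result of \citet{TD} is used in the proofs.

\section{Moment spaces and canonical moments}\label{s2}

Inequalities between symmetric matrices refer to the L\"owner ordering. Consider an interior point of $\mathcal M_{2n+1}^p$. Given $M_1,\dots,M_{k-1}$, the possible values of the $k$th moment form a matrix interval with endpoints $M_k^-<M_k^+$, and the canonical moments
\[
U_k=(M_k^+-M_k^-)^{-1/2}(M_k-M_k^-)(M_k^+-M_k^-)^{-1/2}
\]
satisfy $0<U_k<I_p$ [see \citet{DS02}]. The product formula of \citet{DS05} for Hankel determinants can be written as
\begin{equation}\label{prod}
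\det(M_{i+j})_{i,j=0,\dots,m}=\prod_{l=1}^m\Big\{\det U_{2l}\prod_{k=1}^{2l-1}\det U_k\,\det(I_p-U_k)\Big\},\qquad m\le n .
\end{equation}

For $\gamma,\delta>(p-1)/2$, the real Jacobi-beta-ensemble $J\beta E_p(\gamma,\delta)$ is the distribution on the symmetric matrices $0<U<I_p$ with Lebesgue density proportional to
\begin{equation}\label{dens}
(\det U)^{\gamma-(p+1)/2}\,(\det(I_p-U))^{\delta-(p+1)/2}.
\end{equation}
By Theorem 3.5 of \citet{DN}, the canonical moments of a uniformly distributed point of $\mathcal M_{2n+1}^p$ are independent, and
\begin{equation}\label{law}
U_k\sim J\beta E_p\Big(\frac{p+1}2N_k,\frac{p+1}2N_k\Big),\qquad N_k=2n+2-k .
\end{equation}
Only the indices $k\le 2n$ occur below, so that $N_k\ge2$.

\section{The distribution of the principal minors}\label{s3}

We write $U^{[j]}$ for the leading $j\times j$ block of $U$, with $\det U^{[0]}=1$, and define
\begin{equation}\label{piv}
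P_j=\frac{\det U^{[j]}}{\det U^{[j-1]}},\qquad Q_j=\frac{\det (I_p-U)^{[j]}}{\det (I_p-U)^{[j-1]}},\qquad j=1,\dots,p .
\end{equation}
The Dirichlet distribution $D(\alpha_1,\alpha_2,\alpha_3)$ has density proportional to $x^{\alpha_1-1}y^{\alpha_2-1}(1-x-y)^{\alpha_3-1}$ on the triangle $x,y>0$, $x+y<1$. For $\alpha_3=0$ it is understood as the law of $(B,1-B)$, where $B$ has the beta distribution $\beta(\alpha_1,\alpha_2)$.

\begin{thm}[Minors of Jacobi-ensembles]\label{dir}
If $U\sim J\beta E_p(\gamma,\delta)$, then the pairs $(P_j,Q_j)$, $j=1,\dots,p$, are independent and
\[
(P_j,Q_j)\sim D\Big(\gamma-\frac{j-1}2,\ \delta-\frac{j-1}2,\ \frac{j-1}2\Big).
\]
For $p>1$, the block $U^{[p-1]}$ has the law $J\beta E_{p-1}(\gamma,\delta)$ and is independent of $(P_p,Q_p)$.
\end{thm}

\begin{proof}
The case $p=1$ is the definition. For $p>1$ write $U=\big(\begin{smallmatrix}V&b\\ b^t&u\end{smallmatrix}\big)$ with $V=U^{[p-1]}$. The last two ratios are the Schur complements
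\[
P_p=u-b^tV^{-1}b,\qquad Q_p=1-u-b^t(I_{p-1}-V)^{-1}b,
\]
and $0<U<I_p$ holds if and only if $0<V<I_{p-1}$ and $P_p,Q_p>0$. Put $v=(V-V^2)^{-1/2}b$. As $V^{-1}+(I_{p-1}-V)^{-1}=(V-V^2)^{-1}$, we have $Q_p=1-P_p-|v|^2$. For fixed $V$ the substitution $(b,u)\mapsto(v,P_p)$ is block triangular, with $db\,du=\det(V-V^2)^{1/2}\,dv\,dP_p$. By \eqref{dens}, the density of $(V,v,P_p)$ is therefore proportional to
\[
(\det V)^{\gamma-p/2}(\det(I_{p-1}-V))^{\delta-p/2}\ \cdot\ P_p^{\gamma-(p+1)/2}(1-P_p-|v|^2)^{\delta-(p+1)/2}
\]
on the product set $\{0<V<I_{p-1}\}\times\{0<P_p<1-|v|^2\}$. Hence $V\sim J\beta E_{p-1}(\gamma,\delta)$ is independent of $(P_p,Q_p)$. In polar coordinates, $dv$ becomes a constant multiple of $R^{(p-1)/2-1}dR$, where $R=|v|^2=1-P_p-Q_p$. This gives the stated law of $(P_p,Q_p)$. The pairs with $j<p$ are the ratios \eqref{piv} of $V$, and induction completes the proof.
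\end{proof}

\begin{rem}\label{rem}
Equivalently, the variables
\[
P_j\sim\beta\Big(\gamma-\frac{j-1}2,\delta\Big)\quad(j\ge1),\qquad \frac{Q_j}{1-P_j}\sim\beta\Big(\delta-\frac{j-1}2,\frac{j-1}2\Big)\quad(j\ge2)
\]
are all independent. In this form the result is Theorems 3.1 and 3.2 of \citet{TD}. It is closely related to the Bartlett-type decompositions of beta matrices due to \citet{Ksh} and \citet{Tan} [see \citet{BW}], and we claim no novelty for it. The proof above is shorter than that of \citet{TD} because the substitution is linear in $b$ and needs no Cholesky factor.
\end{rem}

In what follows, $C$ denotes an absolute constant which may change from line to line, and the constants implied by $O(\cdot)$ are absolute unless stated otherwise. The fourth cumulant is denoted by $\kappa_4$. It is additive for independent summands, and $\E Z^4=3(\Var Z)^2+\kappa_4(Z)$ for centered $Z$. The next lemma is proved in the Appendix.

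\begin{lemma}\label{cum}
Let $N\ge2$, $a=(p+1)N/2$ and $U\sim J\beta E_p(a,a)$. For $1\le j\le p$, the variables $X=\log P_j$ and $Y=\log(P_jQ_j)$ satisfy
\begin{equation}\label{varY}
\Var Y=\frac{2(j-1)}{(p+1)^2N^2}+O\Big(\frac1{pN^3}+\frac1{p^2N^2}\Big)
\end{equation}
and
\begin{equation}\label{crude}
\Var X\le\frac C{pN},\qquad \Var Y\le\frac C{pN^2},\qquad \max\{\kappa_4(X),\kappa_4(Y)\}\le\frac C{p^3N^3}.
\end{equation}
\end{lemma}

\section{The Hankel determinant process}\label{s4}

Let $p=p_n$ and let $U_1,\dots,U_{2n}$ be the random canonical moments in \eqref{law}. The two-parameter process arises when each canonical moment in \eqref{prod} is replaced by its leading block of size $\lfloor ps\rfloor$. If $P_{k,j}$ and $Q_{k,j}$ denote the ratios \eqref{piv} of $U_k$, this means
\begin{equation}\label{Hst}
H_n(s,t)=\sum_{j=1}^{\lfloor ps\rfloor}\sum_{l=1}^{\lfloor nt\rfloor}\Big\{\log P_{2l,j}+\sum_{k=1}^{2l-1}\log(P_{k,j}Q_{k,j})\Big\},\qquad s,t\in[0,1].
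\end{equation}
In particular, $H_n(1,t)$ is the process \eqref{Hn}. By Remark \ref{rem}, \eqref{Hst} is the process defined in (4.3) of \citet{TD}, whose beta variables are $p_{2n+1,k,j-1}=P_{k,j}$ and $r_{2n+1,k,j-1}=Q_{k,j}/(1-P_{k,j})$.

Let $X_{k,j}$ and $Y_{k,j}$ be the centered versions of $\log P_{k,j}$ and $\log(P_{k,j}Q_{k,j})$, and put
\[
\xi_{j,l}=X_{2l,j}+\sum_{k=1}^{2l-1}Y_{k,j}.
\]
Then
\begin{equation}\label{double}
\widetilde H_n(s,t):=\frac{H_n(s,t)-\E H_n(s,t)}{\sqrt n}=\frac1{\sqrt n}\sum_{j=1}^{\lfloor ps\rfloor}\sum_{l=1}^{\lfloor nt\rfloor}\xi_{j,l}.
\end{equation}
By \eqref{law} and Theorem \ref{dir}, the pairs $(X_{k,j},Y_{k,j})$ are independent as $(k,j)$ varies. Consequently the columns $(\xi_{j,1},\dots,\xi_{j,n})$, $j=1,\dots,p$, are independent, although the entries within a column are not. We write $[n]=\{1,\dots,n\}$.

\begin{thm}[Maximal inequality]\label{max}
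For $J\subset[p]$ and $L\subset[n]$ define
\[
W(J,L)=\frac1{\sqrt n}\sum_{l\in L}\ \max_{q\le p}\Big|\sum_{j\in J,\,j\le q}\xi_{j,l}\Big| .
\]
Then
\[
\E\,W(J,L)^4\le C\Big(\frac{|J|}p\cdot\frac{|L|}n\Big)^2 .
\]
\end{thm}

\begin{proof}
Fix $l$ and put $N=N_{2l}=2(n+1-l)$. The variable $Z=\sum_{j\in J}\xi_{j,l}$ is the sum of the independent centered variables $X_{2l,j}$ and $Y_{k,j}$, where $j\in J$ and $k<2l$. The numbers $N_k$ with $k<2l$ are distinct integers larger than $N$, so \eqref{crude} gives
\[
\Var Z\le\frac{C|J|}p\Big(\frac1N+\sum_{i>N}\frac1{i^2}\Big)\le\frac{C|J|}{pN},\qquad
\kappa_4(Z)\le\frac{C|J|}{p^3}\sum_{i\ge N}\frac1{i^3}\le C\Big(\frac{|J|}{pN}\Big)^2 .
\]
Thus $\E Z^4\le C(|J|/(pN))^2$. The sums $\sum_{j\in J,\,j\le q}\xi_{j,l}$ form a martingale in $q$ with final value $Z$. By Doob's inequality, their maximal modulus has $L^4$-norm at most $\frac43\|Z\|_4$. Minkowski's inequality now shows that
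\[
\|W(J,L)\|_4\le C\sqrt{\frac{|J|}{pn}}\ \sum_{l\in L}\frac1{\sqrt{n+1-l}},
\]
and the last sum is at most $\sum_{i=1}^{|L|}i^{-1/2}\le2\sqrt{|L|}$.
\end{proof}

\begin{thm}[\citealp{TD}, Theorem 4.2]\label{main}
Assume that $p_n\to\infty$. Then $\widetilde H_n$ converges weakly in $\ell^\infty([0,1]^2)$ to a centered Gaussian process $\mathcal G$ with continuous paths and
\[
\cov\big(\mathcal G(s_1,t_1),\mathcal G(s_2,t_2)\big)=\frac{(s_1\wedge s_2)^2}2\,c(t_1,t_2),\qquad
c(t_1,t_2)=\int_0^{t_1\wedge t_2}\frac{(t_1-x)(t_2-x)}{(1-x)^2}\,dx .
\]
\end{thm}

\begin{proof}
Let $\omega_n(h)$ be the supremum of $|\widetilde H_n(s,t)-\widetilde H_n(s',t')|$ over $|s-s'|\le h$ and $|t-t'|\le h$. It is the maximum of finitely many random variables. We use the standard criterion for weak convergence [Theorems 1.5.4 and 1.5.7 and Addendum 1.5.8 in \citet{VW}]: if the finite-dimensional distributions converge and $\lim_{h\to0}\limsup_n\mathbb P(\omega_n(h)>\varepsilon)=0$ for every $\varepsilon>0$, then the processes converge weakly in $\ell^\infty([0,1]^2)$ to a limit with continuous paths. By Markov's inequality and the Cram\'er--Wold device, it suffices to establish
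\begin{align}
&\E\,\omega_n(1/m)^4\le C/m\qquad\text{for all integers }1\le m\le n\wedge p,\label{a}\\
&\cov\big(\widetilde H_n(s_1,t_1),\widetilde H_n(s_2,t_2)\big)\to\tfrac12(s_1\wedge s_2)^2c(t_1,t_2),\label{b}\\
&T_n:=\textstyle\sum_{i=1}^d\lambda_i\widetilde H_n(s_i,t_i)\Longrightarrow\mathcal N(0,\tau^2).\label{c}
\end{align}
Here the points $(s_i,t_i)$ and the real numbers $\lambda_i$ are arbitrary, and $\tau^2=\lim_n\Var T_n$, which exists by \eqref{b}.

\medskip\noindent\textbf{Proof of \eqref{a}:}
For $i\in[m]$ let
\[
J_i=\Big\{j\ \Big|\ \frac{i-1}m<\frac jp\le\frac im\Big\},\qquad L_i=\Big\{l\ \Big|\ \frac{i-1}m<\frac ln\le\frac im\Big\},
\]
so that $|J_i|\le2p/m$ and $|L_i|\le2n/m$. For $x\in[\frac{i-1}m,\frac im]$ and all $s,t\in[0,1]$, the representation \eqref{double} implies
\[
\big|\widetilde H_n(x,t)-\widetilde H_n(\tfrac{i-1}m,t)\big|\le W(J_i,[n]),\qquad
\big|\widetilde H_n(s,x)-\widetilde H_n(s,\tfrac{i-1}m)\big|\le W([p],L_i).
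\]
Let $W^*$ be the largest of the $2m$ variables on the right-hand sides. A subinterval of $[0,1]$ of length at most $1/m$ is covered by two adjacent intervals $[\frac{i-1}m,\frac im]$ (or by one, if $m=1$). Moving one argument by at most $1/m$ therefore changes $\widetilde H_n$ by at most $4W^*$, and $\omega_n(1/m)\le8W^*$. By Theorem \ref{max},
\[
\E(W^*)^4\le\sum_{i=1}^m\Big\{\E\,W(J_i,[n])^4+\E\,W([p],L_i)^4\Big\}\le 2m\cdot C\Big(\frac2m\Big)^2=\frac{8C}m .
\]

\medskip\noindent\textbf{Proof of \eqref{b}:}
Counting how often each $Y_{k,j}$ occurs in \eqref{double}, we obtain $\widetilde H_n=R_n+S_n$, where
\[
R_n(s,t)=\frac1{\sqrt n}\sum_{j=1}^{\lfloor ps\rfloor}\sum_{l=1}^{\lfloor nt\rfloor}X_{2l,j},\qquad
S_n(s,t)=\frac1{\sqrt n}\sum_{j=1}^{\lfloor ps\rfloor}\sum_{k=1}^{2n}w_k(t)Y_{k,j}
\]
and $w_k(t)=(\lfloor nt\rfloor-\lfloor k/2\rfloor)_+\le N_k/2$. By \eqref{crude} we have $\Var R_n(s,t)\le\frac Cn\sum_{l=1}^nN_{2l}^{-1}\to0$. In view of the Cauchy--Schwarz inequality, it is enough to prove \eqref{b} for $S_n$. With $q=\lfloor p(s_1\wedge s_2)\rfloor$, summation of \eqref{varY} over $j\le q$ yields
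\[
\cov\big(S_n(s_1,t_1),S_n(s_2,t_2)\big)=\frac1n\sum_{k=1}^{2n}\frac{w_k(t_1)}{N_k}\,\frac{w_k(t_2)}{N_k}\Big\{\frac{q(q-1)}{(p+1)^2}+O\Big(\frac1{N_k}+\frac1p\Big)\Big\}.
\]
The error terms contribute $O(n^{-1}\log(2n)+p^{-1})$, and $q(q-1)/(p+1)^2\to(s_1\wedge s_2)^2$. For $0<x<1$ and $k=\lceil2nx\rceil$, the bounded ratio $w_k(t)/N_k$ tends to $(t-x)_+/(2(1-x))$. Hence, by bounded convergence,
\[
\frac1n\sum_{k=1}^{2n}\frac{w_k(t_1)}{N_k}\,\frac{w_k(t_2)}{N_k}\longrightarrow2\int_0^1\frac{(t_1-x)_+(t_2-x)_+}{4(1-x)^2}\,dx=\frac{c(t_1,t_2)}2 .
\]

\medskip\noindent\textbf{Proof of \eqref{c}:}
Write $T_n=\sum_{j=1}^p\eta_j$, where $\eta_j$ collects the terms from the $j$th column of the array $(\xi_{j,l})$. The variables $\eta_j$ are independent and centered, and $|\eta_j|\le\Lambda\,W(\{j\},[n])$ with $\Lambda=\sum_i|\lambda_i|$. Theorem \ref{max} gives
\[
\sum_{j=1}^p\E\,\eta_j^4\le\frac{C\Lambda^4}p\longrightarrow0 .
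\]
Thus \eqref{c} follows from Lyapunov's theorem if $\tau^2>0$, and from Chebyshev's inequality if $\tau^2=0$.
\end{proof}

Restriction to $s=1$ gives the result for the Hankel determinants themselves.

\begin{cor}
If $p_n\to\infty$, then the process $n^{-1/2}\{H_n(t)-\E H_n(t)\}_{t\in[0,1]}$ obtained from \eqref{Hn} converges weakly in $\ell^\infty([0,1])$ to a centered continuous Gaussian process with covariance kernel $c/2$.
\end{cor}

\begin{rem}
The individual devices used above are classical. Bounding a modulus of continuity by a maximum over intervals goes back to the proof of Donsker's theorem [see Section 8 of \citet{Bil}], and martingale inequalities were applied to multiparameter sums of independent variables by \citet{Wic}. The calculation in the proof of \eqref{b}, in which $\log(PQ)$ is treated as one variable, follows the scalar case in \citet{DT16}. The simplification comes from the arrangement \eqref{double} and from Theorem \ref{max}. In particular, fourth cumulants are compared with the explicit scale $|J|/(pN)$ and not with variances. For this reason no lower bound for a variance is needed, and the cancellation in $\kappa_4(Y)$ can be ignored.
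\end{rem}

\begin{thebibliography}{99}

\bibitem[Billingsley(1968)]{Bil}
Billingsley, P. (1968). \emph{Convergence of Probability Measures}. Wiley, New York.

\bibitem[Bobecka and Weso{\l}owski(2008)]{BW}
Bobecka, K. and Weso{\l}owski, J. (2008). Kshirsagar--Tan independence property of beta matrices and related characterizations. \emph{Bernoulli} 14. arXiv:0810.4427.

\bibitem[Chang et al.(1993)]{CKS}
Chang, F.~C., Kemperman, J.~H.~B. and Studden, W.~J. (1993). A normal limit theorem for moment sequences. \emph{Ann. Probab.} 21, 1295--1309.

\bibitem[Dette and Nagel(2012)]{DN}
Dette, H. and Nagel, J. (2012). Matrix measures, random moments and Gaussian ensembles. \emph{J. Theoret. Probab.} 25, 25--49. arXiv:0904.3847.

\bibitem[Dette and Studden(2002)]{DS02}
Dette, H. and Studden, W.~J. (2002). Matrix measures, moment spaces and Favard's theorem for the interval $[0,1]$ and $[0,\infty)$. \emph{Linear Algebra Appl.} 345, 169--193.

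\bibitem[Dette and Studden(2005)]{DS05}
Dette, H. and Studden, W.~J. (2005). A note on the maximization of matrix valued Hankel determinants with applications. \emph{J. Comput. Appl. Math.} 177, 129--140.

\bibitem[Dette and Tomecki(2016)]{DT16}
Dette, H. and Tomecki, D. (2016). Hankel determinants of random moment sequences. \emph{J. Theoret. Probab.} arXiv:1508.00617.

\bibitem[Gamboa and Lozada-Chang(2004)]{GL}
Gamboa, F. and Lozada-Chang, L.-V. (2004). Large deviations for random power moment problem. \emph{Ann. Probab.} 32, 2819--2837.

\bibitem[Kshirsagar(1961)]{Ksh}
Kshirsagar, A.~M. (1961). The non-central multivariate beta distribution. \emph{Ann. Math. Statist.} 32, 104--111.

\bibitem[Rouault(2007)]{Rou}
Rouault, A. (2007). Asymptotic behavior of random determinants in the Laguerre, Gram and Jacobi ensembles. \emph{ALEA} 3, 181--230. arXiv:math/0607767.

\bibitem[Tan(1969)]{Tan}
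Tan, W.~Y. (1969). Note on the multivariate and the generalized multivariate beta distributions. \emph{J. Amer. Statist. Assoc.} 64, 230--241.

\bibitem[Tomecki and Dette(2017)]{TD}
Tomecki, D. and Dette, H. (2017). Determinants of random block Hankel matrices. arXiv:1706.08914.

\bibitem[van der Vaart and Wellner(1996)]{VW}
van der Vaart, A.~W. and Wellner, J.~A. (1996). \emph{Weak Convergence and Empirical Processes}. Springer, New York.

\bibitem[Wichura(1969)]{Wic}
Wichura, M.~J. (1969). Inequalities with applications to the weak convergence of random processes with multi-dimensional time parameters. \emph{Ann. Math. Statist.} 40, 681--687.

\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{cum}}

Put $\alpha=a-\frac{j-1}2$ and $\sigma=2a-\frac{j-1}2$. Since $\frac{j-1}2\le a/N$, $N\ge2$ and $a\ge2$, we have
\[
\sigma\ge\alpha\ge\frac a2\ge1,\qquad \frac1{\alpha\sigma}=\frac{1+O(1/N)}{2a^2}.
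\]
By Theorem \ref{dir} and the Dirichlet integral (the beta integral if $j=1$),
\[
\E\big[P_j^xQ_j^y\big]=\frac{\Gamma(\alpha+x)\,\Gamma(\alpha+y)\,\Gamma(\sigma)}{\Gamma(\alpha)^2\,\Gamma(\sigma+x+y)},\qquad x,y>-\alpha .
\]
Take logarithms, set $y=0$ or $y=x$, and differentiate at $x=0$. With $g=\log\Gamma$, the $r$th cumulants are
\[
\kappa_r(X)=g^{(r)}(\alpha)-g^{(r)}(\sigma),\qquad \kappa_r(Y)=2g^{(r)}(\alpha)-2^rg^{(r)}(\sigma).
\]
For $z\ge1$, comparison of the sums with integrals shows that
\[
0<g''(z)=\sum_{i\ge0}\frac1{(z+i)^2}=\frac1z+O(z^{-2}),\qquad 0<g^{(4)}(z)=\sum_{i\ge0}\frac6{(z+i)^4}=O(z^{-3}).
\]
Dropping the negative terms, we get $\Var X\le C/a$ and $\kappa_4(X),\kappa_4(Y)\le C/a^3$. Finally,
\[
\Var Y=\frac2\alpha-\frac4\sigma+O(a^{-2})=\frac{j-1}{\alpha\sigma}+O(a^{-2})=\frac{j-1}{2a^2}\Big(1+O\Big(\frac1N\Big)\Big)+O(a^{-2}).
\]
As $a=(p+1)N/2$ and $j\le p$, these estimates give \eqref{varY} and \eqref{crude}. \qed

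\end{document}
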